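\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,wasysym,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pat}{\mathscr{P}}
\newcommand{\qat}{\mathscr{Q}}
\newcommand{\past}[1]{{\downarrow}#1}
\newcommand{\colo}{\;:\;}
\newcommand{\qee}{\hfill$\fullmoon$}

\title{Avoshifts via finite stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an avoshift, the symbols that can follow a valid configuration on an inductive interval can be read from a bounded part of that configuration. Salo proved that avoshifts on polycyclic groups are of finite type, that they can be recognized by a semi-algorithm, and that their languages, projective subdynamics and avofactors are computable. We give a short, self-contained proof of the whole theorem. The main observation is that every finite subset of the group lies in a finite ``stack'', a set that can be built one cell at a time so that each new cell locally sees an inductive interval. As a result, no transfinite induction is needed, and the language is decided by a search in one explicit finite set. The statement on avofactors follows from the one on projective subdynamics, applied on the group $G \times \Z_2$.
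\end{abstract}

\section{Introduction}

Fix a group $G$ and a finite alphabet $A$. A \emph{subshift of finite type}, or \emph{SFT}, consists of the points of $A^G$ that avoid all translates of finitely many forbidden patterns. A pattern that avoids them need not extend to such a point, and already for $G = \Z^2$ no algorithm can tell whether it does \cite{Be66}.

Group shifts are better behaved. On polycyclic groups they are of finite type \cite{Ki87,Sc95}. On $\Z^d$ their languages are decidable \cite{KiSc88}, and their projections and algebraic factors are computable \cite{BeKa24}. Salo \cite{Sa24} traced these facts to one combinatorial property, which is shared by many non-algebraic subshifts, such as SFTs with a safe symbol. The subshifts with this property are the \emph{avoshifts}. Our purpose is to give a simpler proof of Salo's main theorem. The terms in it are defined in Sections~\ref{sec:Definitions}, \ref{sec:Polycyclic} and~\ref{sec:Avofactors}.

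\begin{theorem}[{\cite[Theorem~1.1]{Sa24}}]
\label{thm:Main}
Suppose that $X \subset A^G$ is an avoshift for the inductive intervals of a polycyclic group $G$. Then the following hold, where the algorithms receive $X$ as a finite list of forbidden patterns.
\begin{enumerate}
\item\label{it:SFT} $X$ is an SFT.
\item\label{it:Language} The language of $X$ is decidable, uniformly in $X$.
\item\label{it:Inclusion} Given an SFT $Y$, one can decide whether $X \subset Y$.
\item\label{it:Trace} One can compute forbidden patterns for the restriction of $X$ to each group of the subnormal series.
\item\label{it:Factor} One can compute forbidden patterns for any avofactor of $X$, given a local rule for the factor map.
\item\label{it:Uniform} $X$ is uniformly SFT on the inductive intervals, and one can compute forbidden patterns that witness this.
\item\label{it:Semi} Among SFTs, being an avoshift is semidecidable.
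\end{enumerate}
\end{theorem}

The proof in \cite{Sa24} first shows that inductive intervals are good, well-quasi-ordered, closed under increasing unions, topologically closed, constructible and extendable.\footnote{Comparisons and section numbers refer to the arXiv version of August 2024.} It then uses three transfinite inductions: one for SFTness, one to justify a halting test, and one to show that a deduction procedure reaches the entire language. For avofactors it outlines a second development of the theory, for relations. A later structure theorem \cite{Sa25} represents avoshifts by nondeterministic cellular automata and gives another route to these results, but it concerns $\Z^d$ and assumes the avo property for convex sets.

Our proof has two new ingredients. The first is the use of finite \emph{stacks}. The inductive intervals are exactly the pasts of the identity in certain explicit lexicographic orders (Lemma~\ref{lem:Scans}). If we close a finite set under the operation of adding earlier neighbors, it stays finite (Lemma~\ref{lem:Hull}). The resulting sets are the finite stacks, and we only ever use induction over their cells. For suitable forbidden patterns, every legal configuration on a stack, finite or not, extends to a point of $X$ (Lemma~\ref{lem:Filling}). Items \ref{it:Language}, \ref{it:Trace} and~\ref{it:Uniform} are three instances of this one statement. The second ingredient is that the graph of an avofactor map, together with its mirror image, is an ordinary avoshift on $G \times \Z_2$. Thus item~\ref{it:Factor} follows from item~\ref{it:Trace}.

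Several ideas are taken from \cite{Sa24}. One is to add cells along an order whose pasts are inductive intervals, which on $\Z$ goes back to Kitchens \cite{Ki87}. Lemma~\ref{lem:Cover} is a compactness version of Salo's well-quasi-order argument, and Definition~\ref{def:Certificate} is essentially Salo's halting test. Stacks play the part that finite convex sets play for TEP subshifts in \cite{Sa22}. Filling cells in order without backtracking is classical in constraint satisfaction \cite{Fr82,DePe87}, and closing under earlier neighbors is how greedy algorithms are simulated locally in \cite{NgOn08}. No result of these papers is used below. Apart from compactness and K\H{o}nig's lemma, we need only the fact that polycyclic groups are finitely presented.

\section{Definitions}
\label{sec:Definitions}

The identity of $G$ is $e$. We write $D \Subset E$ if $D$ is a finite subset of $E$, and $\dot D$ for $D \cup \{e\}$. A \emph{configuration} on $D \subset G$ is an element $x \in A^D$. It is a \emph{pattern} if $D$ is finite (possibly empty), and a \emph{point} if $D = G$. Its restriction to $E \subset D$ is $x|E$, and its translate $gx \in A^{gD}$ is given by $(gx)_{gh} = x_h$. A \emph{subshift} is a closed, translation-invariant set $X \subset A^G$.

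A configuration is \emph{valid} (in $X$) if it extends to a point of $X$. The valid configurations on $D$ form the \emph{restriction} $X|D$, and the valid patterns form the \emph{language} of $X$. Given a finite set $\qat$ of patterns, a configuration is \emph{legal} (for $\qat$) if none of its restrictions is a translate of a member of $\qat$. The legal points form the SFT $X_\qat$. We call $x$ valid or legal \emph{on $E$} if $x|E$ is. Both properties pass to restrictions and translates, and a configuration that is valid in $X_\qat$ is legal. A subshift is \emph{uniformly SFT} on a family of sets if there is a single $\qat$ such that, on each set of the family, the legal configurations are exactly the valid ones.

\begin{definition}
\label{def:Avo}
Let $C \subset G \setminus \{e\}$. A set $B \Subset C$ is \emph{determining} for $C$ (in $X$) if every $x \in A^{\dot C}$ that is valid on $C$ and valid on $\dot B$ is valid. A subshift is an \emph{avoshift} for a family of sets if each set of the family has a determining set.
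\end{definition}

We record when adding one cell preserves validity, and when it preserves legality. Say that $N \Subset G$ \emph{spans} $\qat$ if $D^{-1}D \subset N$ for the domain $D$ of each member of $\qat$.

\begin{lemma}
\label{lem:Valid}
If $B$ is determining for $C$ and $B \subset E \subset C$, then $B$ is determining for $E$.
\end{lemma}

\begin{proof}
Let $x \in A^{\dot E}$ be valid on $E$ and on $\dot B$. Extend $x|E$ to a valid configuration on $C$, and keep the symbol $x_e$. The result is valid, and it extends $x$.
\end{proof}

\begin{lemma}
\label{lem:Legal}
Suppose $N$ spans $\qat$. If a configuration on $E \cup \{g\}$ is legal on $E$ and on $(E \cap gN) \cup \{g\}$, then it is legal.
\end{lemma}

\begin{proof}
Let $D$ be the domain of a member of $\qat$, and let $hD \subset E \cup \{g\}$. Either $hD \subset E$, or $g \in hD$ and then $hD \subset gD^{-1}D \subset gN$.
\end{proof}

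\section{Polycyclic groups and inductive intervals}
\label{sec:Polycyclic}

From now on $G$ is polycyclic, with a fixed series $\{e\} = H_0 \lhd H_1 \lhd \cdots \lhd H_n = G$. The quotient $H_i/H_{i-1}$ is cyclic of order $k_i \leq \infty$, and is generated by the coset of a fixed element $h_i$.

Put $K_i = \Z \cup \{\pm\infty\}$ if $k_i = \infty$, and $K_i = \{s \in \Z \colo |s| < k_i\}$ otherwise. With the order topology on each factor, $K = K_1 \times \cdots \times K_n$ is compact. For $m \in K$, let $I(m_i)$ be the set of integers $s$ with $0 < s \leq m_i$ or $m_i \leq s < 0$.

\begin{definition}
The \emph{inductive intervals} are the sets
\[ C(m) = \bigcup_{i=1}^n \; \bigcup_{s \in I(m_i)} h_i^s H_{i-1} \;\subset\; G \setminus \{e\}, \qquad m \in K. \]
\end{definition}

In the terminology of \cite{Sa24}, the $I(m_i)$ are the axis intervals of $C(m)$. Below, ``avoshift'' always means avoshift for the inductive intervals.

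\begin{lemma}
\label{lem:Cover}
Suppose a set $B_C \Subset C$ is given for each inductive interval $C$. Then every large enough $N \Subset G$ has the following property: for each inductive interval $C'$ there is an inductive interval $C \supset C'$ with $B_C \subset C' \cap N$.
\end{lemma}

\begin{proof}
For $m \in K$, let $U_m = \{m' \in K \colo B_{C(m)} \subset C(m') \subset C(m)\}$. As $B_{C(m)}$ is finite, $U_m$ contains every $m'$ that has the same entries as $m$ where these are finite, and large enough entries of the same sign where they are infinite. So $U_m$ is a neighborhood of $m$, and finitely many of the $U_m$ cover $K$. Any $N$ containing the corresponding sets $B_{C(m)}$ will do.
\end{proof}

\subsection{Scans and stacks}

Choose a base point $u \in G$ and signs $\epsilon_1, \ldots, \epsilon_n \in \{\pm 1\}$, and put $a_i = h_i^{\epsilon_i}$. Every $g \in G$ has a unique expression
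\begin{equation}
\label{eq:Normal}
g = u \, a_n^{t_n} \cdots a_1^{t_1}, \qquad t_i \in \Z, \quad 0 \leq t_i < k_i \text{ if } k_i < \infty.
\end{equation}
Order the integers by $0 \prec 1 \prec 2 \prec \cdots \prec -1 \prec -2 \prec \cdots$. Set $g' < g$ if $t'_i \prec t_i$ for the largest $i$ at which the exponents of $g'$ and $g$ differ. We call such an order a \emph{scan}, and write $\past g = \{g' \colo g' < g\}$. A scan is a lexicographic product of finitely many well-orders, so it has no infinite decreasing sequence. Left translates of scans are scans, since only $u$ changes.

\begin{lemma}
\label{lem:Scans}
In every scan, all the sets $g^{-1}\past g$ are inductive intervals. Every inductive interval equals $\past e$ in some scan. In a scan with $u = e$, every $H_i$ is an initial segment.
\end{lemma}

\begin{proof}
Write $g$ as in \eqref{eq:Normal}. Since $H_{i-1} \lhd H_i$, the elements that have exponent $t'_i$ at $i$ and the same exponents as $g$ above $i$ form the coset $g a_i^{t'_i - t_i} H_{i-1}$. As $t'_i$ runs over the $\prec$-predecessors of $t_i$, the difference $t'_i - t_i$ runs over $I(-t_i)$ if $t_i \geq 0$, and over $I(\infty)$ if $t_i < 0$. Hence $g^{-1}\past g = C(m)$, where $m_i = -\epsilon_i t_i$ in the first case and $m_i = \epsilon_i \infty$ in the second.

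Every $m \in K$ arises from some signs and exponents, and we can then choose $u$ so that $g = e$. Finally, if $u = e$, then $H_i$ consists of the elements whose exponents above $i$ all take the least value $0$.
\end{proof}

\begin{definition}
Fix a scan and $N \Subset G$. A set $D \subset G$ is an \emph{$N$-stack} if $\past g \cap gN \subset D$ for all $g \in D$. The \emph{$N$-hull} of $F \subset G$ is the smallest $N$-stack containing $F$.
\end{definition}

Initial segments of the scan are $N$-stacks. Removing the greatest element of an $N$-stack leaves an $N$-stack.

\begin{lemma}
\label{lem:Hull}
The $N$-hull of a finite set $F$ is finite.
\end{lemma}

\begin{proof}
The hull consists of the last terms of the sequences $g_0 > g_1 > \cdots > g_\ell$ with $g_0 \in F$ and $g_{j+1} \in g_j N$. These sequences form finitely many finitely branching trees with no infinite branch. By K\H{o}nig's lemma the trees are finite.
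\end{proof}

\begin{example}
Take $\Z^2$ with its standard generators, base point $(0,0)$, positive signs and $N = \{-1,0,1\}^2$. The $N$-hull of $\{(5,3)\}$ is the trapezoid whose rows at heights $3, 2, 1, 0$ are $[0,5]$, $[-1,6]$, $[-2,7]$ and $[-3,8]$. \qee
\end{example}

\section{SFTness and certificates}

We begin with item~\ref{it:SFT} of Theorem~\ref{thm:Main}.

\begin{proposition}
\label{prop:SFT}
Let $X$ be an avoshift. There are $M \Subset G$ and a set $\qat$ of patterns with domains contained in $M$ such that $X = X_\qat$ and, in every scan, every legal pattern on a finite $M$-stack is valid.
\end{proposition}

\begin{proof}
Choose a determining set $B_C$ for each inductive interval $C$, and let $M \ni e$ be given by Lemma~\ref{lem:Cover}. Let $\qat$ consist of all invalid patterns whose domain is contained in $M$.

Let $P$ be a legal pattern on a finite $M$-stack $D$. We show that $P$ is valid by induction on $|D|$. If $D = \emptyset$, this holds because $P \notin \qat$. Otherwise, translate $P$ and the scan so that $\max D = e$, and put $E = D \setminus \{e\}$. Since $\past e$ is an inductive interval, the choice of $M$ gives an inductive interval $C$ with
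\[ B_C \subset \past e \cap M \subset E \subset \past e \subset C. \]
Now $P$ is valid on the stack $E$ by induction. It is valid on $\dot B_C$ because it is legal and $\dot B_C \subset M$. By Lemma~\ref{lem:Valid}, $P$ is valid.

By Lemma~\ref{lem:Hull}, a legal point is therefore valid on every finite set, so it lies in the closed set $X$. Points of $X$ are clearly legal.
\end{proof}

Next we characterize avoshifts by a finite condition on forbidden patterns.

\begin{definition}
\label{def:Certificate}
A \emph{certificate} for $X$ is a pair $(\qat, N)$ such that $X = X_\qat$, the set $N$ spans $\qat$, and
\begin{itemize}
\item[$(*)$] for each inductive interval $C$, every legal pattern on $C \cap N$ extends to a legal pattern on $(C \cap N) \cup \{e\}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:Filling}
Let $(\qat, N)$ be a certificate for $X$. In every scan, every legal configuration on an $N$-stack, finite or infinite, is valid.
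\end{lemma}

\begin{proof}
Let $x$ be a legal configuration on an $N$-stack $D$, and let $E$ be any finite $N$-stack. We build a legal pattern $P$ on $E$ that agrees with $x$ on $D \cap E$, by filling the cells of $E$ in increasing order. We start from the empty pattern, which is legal because $x$ is.

When we reach $g \in E$, the filled cells of $gN$ are exactly those of $S = \past g \cap gN$, since $E$ is a stack. By Lemma~\ref{lem:Legal}, it suffices to choose $P_g$ so that $P$ is legal on $S \cup \{g\}$. If $g \in D$, then $S \subset D$ and $P|S = x|S$, so we can take $P_g = x_g$. If $g \notin D$, we use $(*)$, which applies because $g^{-1}S = C \cap N$ for the inductive interval $C = g^{-1}\past g$.

By Lemma~\ref{lem:Hull} we can let $E$ increase to $G$. A subsequence of the resulting patterns converges cellwise to a legal point that extends $x$.
\end{proof}

\begin{theorem}
\label{thm:Certificate}
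A subshift is an avoshift if and only if it has a certificate.
\end{theorem}

\begin{proof}
Suppose $(\qat, N)$ is a certificate, and let $C$ be an inductive interval. If $x \in A^{\dot C}$ is valid on $C$ and on $(C \cap N) \cup \{e\}$, then it is legal by Lemma~\ref{lem:Legal}. In a scan with $\past e = C$, the set $\dot C$ is an initial segment, so $x$ is valid by Lemma~\ref{lem:Filling}. Thus $C \cap N$ is determining for $C$.

Conversely, let $X$ be an avoshift, and take $M$ and $\qat$ from Proposition~\ref{prop:SFT}. The set $L = M^{-1}M$ spans $\qat$. For each inductive interval $C$, choose a scan with $\past e = C$, and let $S_C$ be the $M$-hull of $C \cap L$. It is finite, and it is contained in the stack $C$. Apply Lemma~\ref{lem:Cover} to the sets $S_C$ to obtain $N \supset L$.

To check $(*)$, let $C'$ be an inductive interval and $P$ a legal pattern on $C' \cap N$. Take $C \supset C'$ with $S_C \subset C' \cap N$. By Proposition~\ref{prop:SFT}, $P|S_C$ extends to a point $z \in X$. Extend $P$ by $P_e = z_e$. Since $C' \cap L \subset S_C$, the extended pattern agrees with $z$ on $(C' \cap L) \cup \{e\}$, and so it is legal there. By Lemma~\ref{lem:Legal}, applied with $L$, it is legal.
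\end{proof}

\section{Decidability results}

Group elements are given as words in the $h_i^{\pm 1}$. As $G$ is finitely presented, we can enumerate the true equalities between words, and so find the exponents in \eqref{eq:Normal} by search. Hence we can compare elements in a scan and test membership in each coset $h_i^s H_{i-1}$. We can also compute the hull of a finite set, by adding missing elements until none remain.

\begin{lemma}
\label{lem:Search}
There is an algorithm that takes a finite set of patterns $\pat$, halts if and only if $X_\pat$ is an avoshift, and in that case outputs a certificate for $X_\pat$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Certificate}, it suffices to semidecide whether a given pair $(\qat, N)$ is a certificate for $X_\pat$, for then we can test all pairs in parallel. Whether $N$ spans $\qat$ is decidable.

Condition $(*)$ is decidable because we can list the sets $C \cap N$. Indeed, take $r$ larger than all the finite $k_i$ and such that each element of $N \setminus \{e\}$ lies in a nontrivial coset $h_i^s H_{i-1}$ with $|s| \leq r$. Truncating the entries of $m$ to $[-r, r]$ does not change $C(m) \cap N$.

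Finally, $X_\pat \subset X_\qat$ if and only if no member of $\qat$ is valid in $X_\pat$. By compactness, this holds if and only if there is a finite set, containing their domains, to which none of them has a $\pat$-legal extension. So this inclusion is semidecidable, and by symmetry so is $X_\pat = X_\qat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, except for item~\ref{it:Factor}]
Item~\ref{it:SFT} is Proposition~\ref{prop:SFT}, and item~\ref{it:Semi} is Lemma~\ref{lem:Search}. For the others, compute a certificate $(\qat, N)$ for $X$. By Lemma~\ref{lem:Filling}, legality and validity coincide on every $N$-stack of every scan.

\emph{Item~\ref{it:Language}.} Fix a scan. A pattern is valid if and only if it has a legal extension to the $N$-hull of its domain. This is a finite check.

\emph{Item~\ref{it:Inclusion}.} We have $X \subset Y$ if and only if no forbidden pattern of $Y$ is in the language of $X$.

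\emph{Item~\ref{it:Trace}.} By Lemma~\ref{lem:Scans}, $H_i$ is a stack in some scan, so $X|H_i$ is the set of legal configurations on $H_i$. Translate each nonempty member of $\qat$ so that its domain $D$ contains $e$. Then $gD \subset H_i$ if and only if $g \in H_i$ and $D \subset H_i$. So the members whose domain now lies in $H_i$ define $X|H_i$ as an SFT on $H_i$.

\emph{Item~\ref{it:Uniform}.} By Lemma~\ref{lem:Scans}, each inductive interval is a stack in some scan, so $\qat$ is the required set of patterns.
\end{proof}

\section{Avofactors}
\label{sec:Avofactors}

Let $X \subset A^G$ be an avoshift, and let $f : X \to Y$ be a \emph{factor map}, that is, a continuous translation-commuting map onto a subshift $Y \subset (A')^G$. It is given by a set $F \Subset G$ and a \emph{local rule} that computes $f(x)_e$ from $x|F$. After renaming symbols, we may assume $A \cap A' = \emptyset$.

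Consider the polycyclic group $G' = G \times \Z_2$. Identify $G$ with $G \times \{0\}$, and use the series $H_0 \lhd \cdots \lhd H_n \lhd G'$. The inductive intervals of $G'$ are the sets $C$ and $C^+ = C \cup (G \times \{1\})$, where $C$ is an inductive interval of $G$. Write $(x, y)$ for the point on $G'$ that carries $x$ on the layer $G \times \{0\}$ and $y$ on the layer $G \times \{1\}$. Put
\[ Z = \{(x, f(x)) \colo x \in X\}, \qquad Z' = \{(f(x), x) \colo x \in X\}. \]
These sets need not be $G'$-invariant, but validity and determining sets make sense in any set of points.

\begin{definition}
We call $Y$ an \emph{avofactor} of $X$ (through $f$) if for each inductive interval $C$ of $G$, the set $C$ has a determining set in $Y$, and $C^+$ has a determining set in $Z$.
\end{definition}

This is the requirement of \cite[Section~9]{Sa24} that the graph of $f$ be an avorelation, written out for each of its two layers. In particular, an avofactor is an avoshift.

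\begin{lemma}
\label{lem:Mirror}
If $Y$ is an avofactor of $X$ through $f$, then $W = Z \cup Z'$ is an avoshift on $G'$.
\end{lemma}

\begin{proof}
The sets $Z$ and $Z'$ are closed and $G$-invariant, and $(e,1)$ exchanges them, so $W$ is a subshift. The empty set is determining for itself, so let $E$ be a nonempty inductive interval of $G'$.

The set $E$ has a determining set in $Z$ and one in $Z'$. For $E = C$, this is because $X$ and $Y$ are avoshifts. For $E = C^+$, it is assumed for $Z$, and in $Z'$ we can take $F \times \{1\}$, whose contents force the symbol at the identity.

Let $B \Subset E$ be nonempty and contain both determining sets. Suppose a configuration $w$ on $\dot E$ agrees with one point of $W$ on $E$, and with another on $\dot B$. These two points agree on a cell of $B$. Since the alphabets are disjoint, they both lie in $Z$ or both lie in $Z'$. Hence $w$ is valid in that set, and so in $W$.
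\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, item~\ref{it:Factor}]
A point of $(A \cup A')^{G'}$ lies in $W$ if and only if it satisfies the following local conditions, for all $g \in G$, $j \in \Z_2$ and $1 \leq i \leq n$:
\begin{itemize}
\item the symbols at $(g,j)$ and $(gh_i,j)$ come from the same alphabet, and those at $(g,0)$ and $(g,1)$ from different alphabets;
\item no forbidden pattern of $X$ occurs on either layer;
\item if $gF \times \{j\}$ carries symbols of $A$ and $(g, j+1)$ carries a symbol of $A'$, then the latter is the one prescribed by the local rule.
\end{itemize}
So we can write down forbidden patterns for $W$. By Lemma~\ref{lem:Mirror} and item~\ref{it:Trace} for the group $G'$, we can compute forbidden patterns for $W|G = X \cup Y$. Those that use only symbols of $A'$ define $Y$.
\end{proof}

\section{Discussion}

Each of our algorithms begins by searching for a certificate, for $X$ or for $W$, and its answer is justified by the certificate alone. The algorithms are therefore safe in the sense of \cite{Sa24}: when the hypotheses fail they may run forever, but they never give a wrong answer. We obtain no bound on the length of the search.

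Section~10.2 of \cite{Sa24} suggests passing to subshifts on graphs in order to make the result on avofactors a corollary of the general theory. Lemma~\ref{lem:Mirror} does this without leaving polycyclic groups. On the other hand, the framework of \cite{Sa24} treats general families of shapes and has applications outside Theorem~\ref{thm:Main}, for instance on free groups. We have not reproved those.

\end{document}
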